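# Weighted Remez- and Nikolskii-Type Inequalities on Continua and Uniformly Perfect Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two-sided weighted $L_p$, $0<p<\infty$, Remez- and Nikolskii-type inequalities for every doubling measure on every uniformly perfect compact set in the plane, in particular on every continuum. The pointwise estimates known for quasismooth curves extend to all continua with a loss of $\log^2n$, and this loss is best possible.

## 1. Introduction

The Remez inequality compares the size of a polynomial on a set with its size on a large subset. The Nikolskii inequality compares its norms in different $L_p$ spaces. We begin with the weighted results of this kind on which the paper builds.

Let $\mathbf P_n$ be the set of complex polynomials of degree at most $n$. We write $D(z,r)$ for the closed disk, $d(A,B)$ for distance, $|S|$ for length, and $\|\cdot\|_{C(S)}$ for the uniform norm on $S$. For a compact set $K\subset\mathbf C$ of positive capacity, let $\Omega$ be the unbounded component of $\overline{\mathbf C}\setminus K$. Let $g$ be the Green function of $\Omega$ with pole at $\infty$, extended by zero, and put
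$$K_\delta:=\{\zeta:g(\zeta)=\delta\},\qquad \rho_\delta(z):=d(z,K_\delta),\qquad z\in K,\ \delta>0.$$

Mastroianni and Totik [13] proved Remez and Nikolskii inequalities with $A_\infty$ weights on the circle. Andrievskii [4] extended them to *quasismooth* Jordan curves $K$, on which the shorter arc between two points is comparable to the chord. If $w$ is an $A_\infty$ weight, $1\le p<q<\infty$, and $P\in\mathbf P_n$, then
$$\int_K|P|^pw\,ds\le c_1e^{c_2\delta n}\int_{K\setminus E}|P|^pw\,ds,\qquad |E|\le d(K,K_\delta)<\tfrac1{12}\operatorname{diam}K,\tag{1.1}$$
and, for large $n$,
$$\Big(\int_K|P|^qw\,ds\Big)^{1/q}\le c_3\,d(K,K_{1/n})^{1/q-1/p}\Big(\int_K|P|^pw^{p/q}ds\Big)^{1/p}.\tag{1.2}$$
For $w=1$ he showed that both are sharp, the first for $n$ beyond a threshold depending on $\delta$. The uniform norm version of (1.1) is due to Andrievskii and Ruscheweyh [6].

On the same curves there are two pointwise estimates, valid for every doubling measure $\mu$. These are Andrievskii's Bernstein-type inequality [2],
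$$\|\rho_{1/n}P'\|_{L_p(\mu)}\le c_4\|P\|_{L_p(\mu)},\qquad P\in\mathbf P_n,\tag{1.3}$$
and Varga's estimate [20] of the Christoffel function,
$$\lambda_n(\mu,p,z):=\min_{P\in\mathbf P_n,\ P(z)=1}\int|P|^pd\mu\asymp\mu\big(D(z,\rho_{1/n}(z))\big).\tag{1.4}$$
For generalized Jacobi measures on a quasidisk, (1.4) is proved at boundary points in [3]. Inequalities on other classes of curves are discussed in [1, 12]. For the exact unweighted Remez problem on the circle, see [10, 19].

Our aim is to find out which of (1.1)–(1.4) depend on the shape of $K$. We show that (1.1) and (1.2) do not: they hold, with matching lower bounds, for doubling measures on every continuum and on Cantor-type sets. In contrast, (1.3) and (1.4) fail in general, and we determine by how much.

The proof of (1.1) in [4] uses quasiconformality and an inequality of type (1.3), so a different method is needed. We replace $\rho_{1/n}$ by a regular minorant adapted to the problem and prove a maximal inequality on that scale by means of harmonic measure. The maximal function is modelled on that of Peetre [14]. One of our polynomial constructions uses a simple form of Dzyadyk's kernel (see [5]).

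The letters $c,c_1,\dots$ and $\varepsilon,\varepsilon_1,\dots$ denote positive constants that may change from one occurrence to the next. They depend only on the fixed exponents and on the constants in the hypotheses. We write $f\preceq h$ for $f\le ch$, and $f\asymp h$ if $f\preceq h\preceq f$.

## 2. Main Results

From now on, $K$ is a *uniformly perfect* compact set with more than one point. By [16], this means that for some $\kappa>0$,
$$\operatorname{cap}(K\cap D(z,r))\ge\kappa r,\qquad z\in K,\ 0<r\le\operatorname{diam}K.\tag{2.1}$$
Every continuum satisfies (2.1) with $\kappa=1/8$. The Cantor ternary set is also uniformly perfect.

Measures on $K$ are finite, nonzero and Borel. A measure $\mu$ is *doubling* if $\mu(D(z,2r))\le c_\mu\,\mu(D(z,r))$ for $z\in K$ and $r>0$. Every compact set carries such a measure [21]. For a doubling $\mu$, we write $\nu\in A_\infty(\mu)$ if there is $\Lambda\ge1$ such that
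$$\big(\mu(S)/\mu(D)\big)^{\Lambda}\,\nu(D)\le\Lambda\,\nu(S)\tag{2.2}$$
for all disks $D$ centered on $K$ and all Borel sets $S\subset D$. Then $\nu$ is doubling as well. For arclength on a quasismooth curve this is the class used in [4]; see [9].

For $0<s\le\mu(K)/2$, set
$$\delta(s):=\min\{\delta>0:\ \mu(D(z,\rho_\delta(z)))\ge s\ \text{ for all }z\in K\},$$
$$R_n(s):=\sup\left\{\frac{\int_K|P|^pd\nu}{\int_{K\setminus E}|P|^pd\nu}:\ 0\ne P\in\mathbf P_n,\ \mu(E)\le s\right\}.$$

**Theorem 1.** *Let $\mu$ be a doubling measure on $K$, $\nu\in A_\infty(\mu)$, and $0<p<\infty$. Then for all $n\ge1$ and $0<s\le\mu(K)/2$,*
$$\varepsilon_1\exp(\varepsilon_2\delta(s)n)\le R_n(s)\le c_1\exp(c_2\delta(s)n),\tag{2.3}$$
*where the constants depend only on $\kappa,c_\mu,\Lambda,p$.*

For a continuum, the constants therefore do not depend on its shape.

As an example, let $K$ be a *Carleson* Jordan curve or arc, that is, $|K\cap D(z,r)|\preceq r$, and let $\mu$ be arclength. Then $\delta(s)$ is comparable to the solution $\delta$ of $d(K,K_\delta)=s$ (see Lemma 2). Thus (1.1) holds on all such curves, cusps included, and it is sharp for every weight and every $n$. In the uniform norm even the Carleson condition can be dropped; see the remark after the proof of Theorem 1.

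An example in [13] shows that the Remez inequality can fail for a doubling weight on the circle. In fact it fails for every doubling weight outside $A_\infty$.

**Theorem 2.** *Suppose that the equilibrium measure $\mu$ of $K$ is doubling, and let $\nu$ be a doubling measure on $K$. If, for some $p$, the upper bound in (2.3) holds for all $n$ and $s$, then $\nu\in A_\infty(\mu)$.*

The next theorem extends (1.2) and shows that it is sharp for every weight. Derivatives can be included in the same statement.

**Theorem 3.** *Let $\mu$ be doubling, $w\,d\mu\in A_\infty(\mu)$, $0<p\le q\le\infty$ with $p<\infty$, and $k\in\{0,1,2,\dots\}$. Then for $n\ge\max(k,1)$,*
$$\sup_{0\ne P\in\mathbf P_n}\frac{\|P^{(k)}\|_{L_q(w\,d\mu)}}{\|P\|_{L_p(w^{p/q}d\mu)}}\asymp\sup_{z\in K}\ \rho_{1/n}(z)^{-k}\,\mu\big(D(z,\rho_{1/n}(z))\big)^{1/q-1/p},\tag{2.4}$$
*with constants depending only on $\kappa,c_\mu,\Lambda,p,q,k$. For $q=\infty$ we put $w^{p/q}=1$.*

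For $k=1$ and $p=q$ the right-hand side is $1/d(K,K_{1/n})$, which on a continuum is $\preceq n^2/\operatorname{diam}K$. For the corresponding questions in the uniform norm, see [8, 15].

We turn to the pointwise estimates.

**Theorem 4.** *Let $\mu$ be a doubling measure on a continuum $K$, $0<p<\infty$, and $n\ge2$. Then*
$$\mu\Big(D\Big(z,\frac{\rho_{1/n}(z)}{\log^2n}\Big)\Big)\preceq\lambda_n(\mu,p,z)\preceq\mu\big(D(z,\rho_{1/n}(z))\big),\qquad z\in K,\tag{2.5}$$
$$\|\rho_{1/n}P'\|_{L_p(\mu)}\preceq\log^2n\,\|P\|_{L_p(\mu)},\qquad P\in\mathbf P_n,\tag{2.6}$$
*with constants depending only on $c_\mu$ and $p$.*

The factor $\log^2n$ cannot be reduced in either estimate.

**Theorem 5.** *There is a doubling measure $\mu$ on $K=\{|z|=1\}\cup[0,1]$ such that, for $p=2$ and all large $n$, the lower bound in (2.5) at $z=0$ and the bound (2.6) are attained up to constant factors. The same happens on Jordan arcs depending on $n$, with uniformly bounded doubling constants.*

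The logarithm does disappear under a condition on the Green function, or on the curve and the weight. Let
$$G(z,r):=\max_{D(z,r)}g.$$

**Theorem 6.** *Let $\mu$ be a doubling measure on $K$ and $0<p<\infty$.*

*(i) The estimate (1.4) holds at each $z\in K$ for which*
$$G(z,2r)\le c_0\,G(z,r),\qquad 0<r\le\operatorname{diam}K.\tag{2.7}$$
*If (2.7) holds for all $z\in K$ with the same $c_0$, then (1.3) holds.*

*(ii) If $K$ is a Carleson Jordan curve or arc and $\mu\in A_\infty(ds)$, then (1.3) holds, and (1.4) holds uniformly on $K$.*

By quasiconformal distortion (see [3, Lemma 3]), (2.7) is satisfied on the boundary of any quasidisk. It is also satisfied on every uniformly perfect $K\subset\mathbf R$. Indeed, $g(x+iy)$ then increases with $|y|$, and Harnack's inequality gives $G(z,r)\asymp g(z+ir)\asymp g(z+2ir)$. For instance, the orthonormal polynomials $\pi_j$ of the Cantor–Lebesgue measure on the ternary set satisfy
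$$\sum_{j=0}^n\pi_j(x)^2\asymp\rho_{1/n}(x)^{-\log2/\log3},\qquad x\in K.$$

## 3. Auxiliary Constructions and Results

All statements are invariant under similarities, so we assume that $\operatorname{diam}K=1$. Standard facts on potentials, conformal maps and doubling measures can be found in [18], [17] and [11], respectively.

A doubling measure satisfies
$$\Big(\frac Rr\Big)^{\beta}\preceq\frac{\mu(D(z,R))}{\mu(D(z,r))}\preceq\Big(\frac Rr\Big)^{a},\qquad z\in K,\ 0<r\le R\preceq1,\tag{3.1}$$
with some $a,\beta>0$, and the right inequality holds for all $R\ge r$. For the left one, note that by (2.1) the set $K\cap D(z,r)$, $r\le1$, has a point at distance at least $\kappa r$ from $z$. Hence $\mu(D(z,\kappa r/3))\le(1-\varepsilon)\mu(D(z,2r))$. We use the same $a,\beta$ for all the doubling measures in a given argument. Summation over dyadic annuli gives
$$\int\Big(1+\frac{|\zeta-z|}r\Big)^{-a-1}d\mu(\zeta)\preceq\mu(D(z,r)).\tag{3.2}$$

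Next we recall a standard estimate of harmonic measure (cf. [7]). Let $K'\subset D(z,r)$ be compact with $\operatorname{cap}K'\ge\kappa r$, and let $\sigma$ be its equilibrium measure. The potential $\int\log(4r/|\xi-t|)\,d\sigma(t)$ is at most $\log(4/\kappa)$ everywhere, nonpositive on $\partial D(z,5r)$, and at least $\log2$ on $D(z,r)$. So the harmonic measure of $\partial D(z,5r)$ in $D(z,5r)\setminus K'$ is at most
$$\vartheta:=1-\log2/\log(4/\kappa)<1$$
at points of $D(z,r)$.

By iteration, for $z\in K$ and $R\preceq1$, the harmonic measure at $\xi$ of $\partial D(z,R)$ in $D(z,R)\setminus K$ is $\preceq(|\xi-z|/R)^\alpha$, where $\alpha=\alpha(\kappa)>0$. For a continuum we may take $\alpha=1/2$ by Beurling's projection theorem. The maximum principle now yields
$$G(z,r)\preceq(r/R)^\alpha G(z,R),\qquad 0<r\le R\preceq1,\tag{3.3}$$
$$\omega\big(\xi,\partial U\setminus D(z,R),U\big)\preceq(|\xi-z|/R)^\alpha,\qquad \xi\in U,\ R>0.\tag{3.4}$$
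Here $\omega$ is harmonic measure, and $U$ is a component of $\overline{\mathbf C}\setminus K$ or the domain $\{g>\delta\}$ with $\delta\preceq1$.

We have $G(z,\rho_\delta(z))=\delta$, and $G(z,r)\le\delta$ if and only if $r\le\rho_\delta(z)$. Since $\log|\zeta-z|\le g(\zeta)\le\log((1+|\zeta-z|)/\kappa)$, it follows from (3.3) that
$$\delta^{1/\alpha}\preceq\rho_\delta(z)\le e^\delta,\qquad\rho_{2\delta}(z)\asymp\rho_\delta(z),\qquad 0<\delta\preceq1.\tag{3.5}$$

A *scale* is a function $r:K\to(0,3]$ with $|r(z)-r(\zeta)|\le|z-\zeta|$. For a scale, put
$$D_z:=D(z,r(z)),\qquad\Delta(z,\zeta):=1+\frac{|z-\zeta|}{\min(r(z),r(\zeta))}.$$
Then
$$r(z)\le\Delta(z,\zeta)\,r(\zeta),\qquad\Delta(z,\zeta)\le\Delta(z,\eta)\Delta(\eta,\zeta).\tag{3.6}$$
The first inequality is immediate. For the second, assume $r(z)\le r(\zeta)$. Since $r(\eta)\le r(z)+|z-\eta|$,
$$\Big(1+\frac{|z-\eta|}{r(z)}\Big)\Big(1+\frac{|\eta-\zeta|}{r(\eta)}\Big)\ge1+\frac{|z-\eta|+|\eta-\zeta|}{r(z)}\ge\Delta(z,\zeta).$$
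For a doubling measure $\nu$, (3.1) and (3.2) give
$$\nu(D_z)\preceq\Delta(z,\zeta)^a\nu(D_\zeta),\qquad\int\Delta(z,\zeta)^{-2a-1}\frac{d\nu(z)}{\nu(D_z)}\preceq1.\tag{3.7}$$

We call a scale *admissible* if there is a nondecreasing function $\varphi\ge0$ with
$$\log\Delta(z,\zeta)\le\varphi\Big(\frac{|z-\zeta|}{r(z)}\Big)\quad(z,\zeta\in K),\qquad\int_1^\infty\frac{\varphi(t)}{t^{1+\alpha}}\,dt\preceq1.$$
We call it *tempered* if $\Delta(z,\zeta)\preceq(1+|z-\zeta|/r(z))^b$ with a constant $b$. Tempered scales are admissible.

**Lemma 1.** *Let $\mu$ be doubling and $F(z,r):=r^k\mu(D(z,r))^\tau$, where $k,\tau\ge0$ and $k+\tau>0$. If $0<s\le\inf_KF(z,3)$, then*
$$r_s(z):=\min\{r:F(z,r)\ge s\}$$
*is a tempered scale and $F(z,r_s(z))\asymp s$, with constants independent of $s$.*

**Proof.** The minimum exists and is positive because $F$ is right-continuous in $r$ and $F(z,0+)=0$. Moreover, $s\le F(z,r_s(z))\preceq F(z,r_s(z)/2)<s$.

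Let $R:=r_s(z)+|z-\zeta|$. Since $D(z,r_s(z))\subset D(\zeta,R)$, we have $r_s(\zeta)\le R$, so $r_s$ is a scale. By (3.1),
$$\Big(\frac R{r_s(\zeta)}\Big)^{k+\beta\tau}s\preceq F(\zeta,R)\le F(z,2R)\preceq\Big(\frac R{r_s(z)}\Big)^{k+a\tau}s.$$
Hence $r_s$ is tempered. ∎

**Lemma 2.** *Let $r$ be an admissible scale with $r\le\rho_\delta$ on $K$. Fix $L\ge1$ and $m>0$, and let $z\in K$. Then $g\preceq\delta$ on $D(z,Lr(z))$. Moreover, if $P\in\mathbf P_n$ and $|P(\zeta)|\le\Delta(z,\zeta)^m$ for $\zeta\in K$, then $|P|\preceq e^{c\delta n}$ on $D(z,Lr(z))$.*

**Proof.** Let $\xi\in D(z,Lr(z))$, and let $t\in K$ be a point nearest to $\xi$. Then $\Delta(z,t)\le e^{\varphi(2L)}\preceq1$, so $r(t)\succeq r(z)$. If $|\xi-t|\le r(t)$, then $g(\xi)\le\delta$. Otherwise, apply Harnack's inequality in the disk with center $\xi$ and radius $|\xi-t|$. Comparing $\xi$ with the point of $[t,\xi]$ at distance $r(t)$ from $t$, we get $g(\xi)\le2\delta|\xi-t|/r(t)\preceq\delta$.

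The second assertion is clear for $\xi\in K$. Let $\xi$ lie in a component $U$ of $\overline{\mathbf C}\setminus K$. The function $\log|P|-ng$ is subharmonic and bounded above in $U$. By (3.4),
$$\log|P(\xi)|-ng(\xi)\le m\int\log\Delta(z,\zeta)\,d\omega(\xi,\zeta,U)\preceq\sum_{j\ge0}2^{-j\alpha}\varphi(2^j)\preceq1.\qquad∎$$

The following maximal inequality is the source of our upper bounds.

**Lemma 3.** *Let $\nu$ be doubling, and let $r$ be an admissible scale with $r\le\rho_\delta$ on $K$. Fix $L\ge1$ and $m,p>0$. Suppose that a Borel set $A\subset K$ satisfies*
$$\nu\big(A\cap D(z,Lr(z))\big)\succeq\nu(D_z),\qquad z\in K.\tag{3.8}$$
*Then for $P\in\mathbf P_n$,*
$$\|P\|_{C(D_z)}^p\,\nu(D_z)\preceq e^{c\delta n}\int_A|P(\zeta)|^p\Delta(z,\zeta)^{-m}d\nu(\zeta),\qquad z\in K,\tag{3.9}$$
$$\int_K\|P\|^p_{C(D_z)}d\nu(z)\preceq e^{c\delta n}\int_A|P|^pd\nu.\tag{3.10}$$

**Proof.** Let $P\ne0$ and $l:=(m+a)/p$. Choose $\eta\in K$ at which
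$$H:=\max_{\zeta\in K}|P(\zeta)|\Delta(z,\zeta)^{-l}$$
is attained. By Lemma 2, $\|P\|_{C(D_z)}\preceq e^{c\delta n}H$. The choice of $\eta$ and (3.6) also give
$$|P(\zeta)|\le|P(\eta)|\,\Delta(\eta,\zeta)^l,\qquad\zeta\in K.$$
Put $R:=Lr(\eta)$ and apply Lemma 2 at $\eta$. For a suitable $B=c(1+\delta n)$, the superharmonic function
$$u:=B+\log|P(\eta)|-\log|P|$$
is nonnegative in $D(\eta,4R)$, and $u(\eta)=B$.

We claim that every nonnegative superharmonic function $u$ in this disk satisfies
$$\int_{D(\eta,R)}u\,d\nu\preceq u(\eta)\,\nu(D(\eta,R)).\tag{3.11}$$
By the Riesz decomposition, it suffices to consider positive harmonic functions and the Green function of the disk with a pole $y$. Harnack's inequality covers the harmonic functions and the case $|y-\eta|\ge2R$. If $|y-\eta|<2R$, the Green function is at least $\log2$ at $\eta$ and at most $\log(8R/|\zeta-y|)$ at $\zeta$. By (3.1),
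$$\nu\big(D(y,t)\cap D(\eta,R)\big)\preceq(t/R)^\beta\nu(D(\eta,R)).$$
So this logarithm has bounded $\nu$-average over $D(\eta,R)$, which proves (3.11).

Let $S:=A\cap D(\eta,R)$. By (3.8) and (3.11), the $\nu$-average of $u$ over $S$ is $\preceq B$. Jensen's inequality gives
$$|P(\eta)|^p\nu(S)\le e^{cB}\int_S|P|^pd\nu.$$
For $\zeta\in S$ we have $\Delta(z,\zeta)\preceq\Delta(z,\eta)$ by (3.6). Also, $\nu(D_z)\preceq\Delta(z,\eta)^a\nu(S)$ by (3.7) and (3.8). Therefore
$$H^p\nu(D_z)\preceq\Delta(z,\eta)^{-m}|P(\eta)|^p\nu(S)\preceq e^{cB}\int_S|P(\zeta)|^p\Delta(z,\zeta)^{-m}d\nu(\zeta).$$
This proves (3.9). To obtain (3.10), take $m=2a+1$, divide by $\nu(D_z)$, integrate, and use (3.7). ∎

For the lower bounds we need polynomials concentrated near a given point.

**Lemma 4.** *Let $z\in K$, $0<\delta\preceq1$, and $\rho:=\rho_\delta(z)$. Assume one of the following:*

*(i) there is a tempered scale $r\le\rho_\delta$ with $r(z)\succeq\rho$;*

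*(ii) $K$ is a continuum and $\delta\le1$.*

*Then there is a polynomial $Q$ of degree $\preceq1/\delta$ such that $Q(z)=1$ and*
$$|Q(\zeta)|\le c_1\Big(1+\frac{|\zeta-z|}\rho\Big)^{-1},\qquad\zeta\in K,\tag{3.12}$$
$$|Q|\preceq1\ \text{ on }D(z,\rho),\qquad|Q|\ge3/4\ \text{ on }D(z,\varepsilon\rho).\tag{3.13}$$

**Proof.** By the Bernstein–Walsh inequality and the Schwarz lemma, (3.13) follows from the other properties.

(i) Suppose that $g(\xi)\ge\delta/2$, and let $t\in K$ be nearest to $\xi$. Then $|t-z|\le2|\xi-z|$, and (3.5), (3.6) give
$$d(\xi,K)\ge\rho_{\delta/2}(t)\succeq r(t)\succeq\rho\Big(1+\frac{|\xi-z|}\rho\Big)^{-b}.\tag{3.14}$$
Choose $\zeta_0\in K_\delta$ with $|\zeta_0-z|=\rho$. Let $M$ be the norm of the functional $P\mapsto P(\zeta_0)$ on $\mathbf P_N\subset C(K)$. By the Hahn–Banach theorem, it is represented by a complex measure $\sigma$ on $K$ of total variation $M$. The function
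$$f(\xi):=\int\frac{t-\zeta_0}{t-\xi}\,d\sigma(t)$$
is analytic in $\Omega$, and $f(\zeta_0)=1$. Since $\int t^j(t-\zeta_0)\,d\sigma(t)=0$ for $0\le j<N$, we have $f(\xi)=O(\xi^{-N-1})$ at infinity. Thus $\log|f|+Ng$ is subharmonic and bounded above in $U:=\{g>\delta/2\}$.

On $\partial U$, (3.14) gives $|f(\xi)|\preceq M(1+|\xi-z|/\rho)^{b+1}$. Evaluating at $\zeta_0$, we obtain
$$N\delta\le\frac{N\delta}2+\log M+c+(b+1)\int\log\Big(1+\frac{|\xi-z|}\rho\Big)d\omega(\zeta_0,\xi,U).$$
The integral is $\preceq1$ by (3.4). Hence $M\ge2$ for some $N\asymp1/\delta$, and there is $P\in\mathbf P_N$ with $\|P\|_{C(K)}\le1$ and $P(\zeta_0)=2$. Put
$$Q(\zeta):=\frac{\zeta_0-z}{2-P(z)}\cdot\frac{2-P(\zeta)}{\zeta_0-\zeta}.$$
On $K$ we have $|Q(\zeta)|\le3\rho/|\zeta-\zeta_0|$. Since $d(\zeta_0,K)\succeq\rho$ by (3.14), this implies (3.12).

(ii) Now $\zeta_0$ may be very close to $K$, so we replace the pole by a cut. Let $\Psi$ map $\{|w|>1\}$ conformally onto $\Omega$ with $\Psi(\infty)=\infty$, and write $\zeta_0=\Psi(e^{\delta+i\theta_0})$. Let
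$$\gamma:=\{\Psi(e^{t+i\theta_0}):\delta\le t\le T\},$$
where $T$ is the first value at which this curve meets $\partial D(z,2\rho)$. Then $T\le G(z,2e)\preceq1$, and $\gamma$ joins the boundary circles of the annulus $\rho\le|\xi-z|\le2\rho$ within that annulus.

Let $f$ map $\overline{\mathbf C}\setminus\gamma$ conformally onto the unit disk with $f(z)=0$. The number $|f'(z)|$ is the capacity of the image of $\gamma$ under $\xi\mapsto1/(\xi-z)$, so $|f'(z)|\ge1/(8\rho)$. Since $K$ is connected and $\rho/6<1/2$, there is $z'\in K$ with $|z'-z|=\rho/6$. Koebe's one-quarter theorem gives $|f(z')|\ge1/192$.

By Cauchy's formula, for $\zeta\in K$,
$$f(\zeta)=f(\infty)+\int_\delta^Th(t)\,H(e^{t+i\theta_0},\zeta)\,dt,\qquad|h|\le1/\pi,\tag{3.15}$$
where
$$H(w,\zeta):=\frac{w\Psi'(w)}{\Psi(w)-\zeta}=\sum_{j\ge0}F_j(\zeta)w^{-j}$$
and $F_j\in\mathbf P_j$ are the Faber polynomials. The distortion theorem, applied to the univalent function $v\mapsto1/(\Psi(1/v)-\zeta)$, gives $|H(e^{t+i\theta},\zeta)|\le\coth(t/2)$. By Cauchy's estimate, $|\partial_\theta H|\preceq t^{-2}$ for $t\le T$.

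The $N$-th Jackson mean of $H$ in the variable $\theta$ is a polynomial in $\zeta$ of degree at most $N$. It differs from $H$ by $\preceq1/(Nt^2)$. Substituting it into (3.15), we obtain $P\in\mathbf P_N$ with $\|P-f\|_{C(K)}\preceq1/(N\delta)$. For a suitable $N\asymp1/\delta$, therefore, $\|P\|_{C(K)}\le2$ and $|P(z)-P(z')|\ge1/400$. Put
$$Q(\zeta):=\frac{z-z'}{P(z)-P(z')}\cdot\frac{P(\zeta)-P(z')}{\zeta-z'}.$$
On $K\setminus D(z,\rho)$, (3.12) is clear. On $D(z,\rho)$ we have $|P|\le2e^{N\delta}\preceq1$, so $|Q|\preceq1$ there by the maximum principle. ∎

## 4. Proofs of Theorems

**Proof of Theorem 1.** Let $r_s\le1$ be the scale of Lemma 1 with $k=0$ and $\tau=1$. The inequality $\mu(D(z,\rho_\delta(z)))\ge s$ is equivalent to $r_s(z)\le\rho_\delta(z)$. Hence
$$\delta(s)=\max_{z\in K}G(z,r_s(z))\preceq1.\tag{4.1}$$
Moreover, $r_s\le\rho_{\delta(s)}$ on $K$, with equality at any point where this maximum is attained.

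By (3.1) and $\mu(K)\ge2s$, there is a constant $L$ such that every disk $D=D(z,Lr_s(z))$ has $\mu(D)\ge2s$. If $\mu(E)\le s$, then $\mu(D\setminus E)\ge\mu(D)/2$, so $\nu(D\setminus E)\succeq\nu(D)$ by (2.2). Thus $A=K\setminus E$ satisfies (3.8), and (3.10) gives the upper bound in (2.3).

For the lower bound, let $s':=\varepsilon_0s$, where $\varepsilon_0<1$ is chosen below. Take $z\in K$ with $\rho:=\rho_{\delta(s')}(z)=r_{s'}(z)$. Let $Q\in\mathbf P_N$, $N\asymp1/\delta(s')$, be the polynomial of Lemma 4(i), and put $E:=K\cap D(z,2c_1\rho)$ with $c_1$ from (3.12). We have $\mu(E)\preceq s'$ with a constant independent of $\varepsilon_0$. Fix $\varepsilon_0$ so that $\mu(E)\le s$. By (3.1), $r_s\preceq r_{s'}$, so Lemma 2 and (4.1) give $\delta(s)\preceq\delta(s')$.

Let $l:=\lfloor n/N\rfloor$. On $K\setminus E$ we have $|Q|\le1/2$. If $lp\ge a+1$, then (3.2), (3.12) and (3.13) yield
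$$\int_{K\setminus E}|Q^l|^pd\nu\preceq2^{-lp}\nu(D(z,\rho)),\qquad\int_K|Q^l|^pd\nu\succeq(3/4)^{lp}\nu(D(z,\rho)).$$
Hence $R_n(s)\succeq(3/2)^{lp}$. If $lp<a+1$, the same inequality follows from $R_n(s)\ge1$. Since $l+1\succeq\delta(s)n$, the proof is complete. ∎

**Remark.** The uniform norm inequality of [6] holds on every continuum with an absolute constant. Precisely, let $P\in\mathbf P_n$, and suppose that $\{\zeta\in K:|P(\zeta)|>1\}$ has linear measure at most $s=d(K,K_\delta)\le(\operatorname{diam}K)/4$. Then $\|P\|_{C(K)}\le e^{c\delta n}$.

To see this, let $|P(z)|=\|P\|_{C(K)}=e^M>1$ with $z\in K$. The set $K':=\{\zeta\in K\cap D(z,2s):|P(\zeta)|\le1\}$ has a circular projection about $z$ of length at least $s$, so $\operatorname{cap}K'\ge s/4$. By Lemma 2 with $r\equiv s$ and the Bernstein–Walsh inequality, $\log|P|\le M+c\delta n$ on $D(z,10s)$. The harmonic measure estimate of Section 3, with $\kappa=1/8$, gives $M\le\vartheta(M+c\delta n)$, that is, $M\preceq\delta n$.

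**Proof of Theorem 2.** For $z\in K$, the mean of $g$ over $\partial D(z,r)$ equals $\int_0^r\mu(D(z,t))\,dt/t$. The number $G(z,r)$ lies between this mean and three times the mean over $\partial D(z,2r)$. By (3.1), $G(z,r)\asymp\mu(D(z,r))$ for $r\preceq1$. Consequently, by (4.1) and (3.3),
$$\delta(s)\asymp s,\qquad\rho_{\delta(s)}(z)\asymp r_s(z)\quad\text{for all }z\in K.$$

Let $D=D(z,R)$ with $R\le1$, and let $\mu(E)\le s:=\varepsilon_0\mu(D)$, where $\varepsilon_0\le1/2$. Put $r:=r_s(z)\le R$. By (3.1), $\varepsilon_0^{1/\beta}\preceq r/R\preceq\varepsilon_0^{1/a}$. Take $Q$ from Lemma 4(i) with $\delta=\delta(s)$, and fix $l$ with $lp\ge a+2$. The assumed Remez inequality for $Q^l$, together with (3.2), gives
$$\nu(D(z,r))\preceq\int_{K\setminus E}|Q^l|^pd\nu\preceq\nu(D\setminus E)+\frac rR\,\nu(D(z,r)),$$
with constants independent of $\varepsilon_0$. For a small fixed $\varepsilon_0$ the last term can be absorbed, and we get $\nu(D)\preceq\nu(D\setminus E)$.

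Call a disk $B$ centered on $K$ *full* for a set $S$ if $\mu(B\setminus S)\le\varepsilon_0\mu(B)$. We have shown that $\nu(B)\preceq\nu(B\cap S)$ for such disks. A standard covering argument turns this into (2.2), as follows.

Let $S_0\subset K\cap D(z,R)$ and $\mu(S_0)=\gamma\mu(D(z,R))>0$. Given $S_j$, stop if it has a full disk of radius at least $R$ centered in $S_j$. Otherwise, by the Lebesgue density theorem, $\mu$-almost every point of $S_j$ is the center of a full disk $B$ whose double $2B$ is not full. Choose disjoint disks $2B_i$ from this family so that the $10B_i$ cover these points, and put $S_{j+1}:=S_j\cup\bigcup_i(K\cap2B_i)$. Then
$$\mu(S_{j+1})\ge(1+\varepsilon)\mu(S_j),\qquad\nu(S_{j+1})\le c\,\nu(S_j),\qquad S_j\subset D(z,(2j+1)R).$$
Thus $(1+\varepsilon)^j\gamma\preceq(2j+1)^a$, so the process stops at some $j\preceq\log(2/\gamma)$. At that step,
$$\nu(D(z,R))\preceq(j+1)^a\nu(S_j)\le(j+1)^ac^j\nu(S_0),$$
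which gives (2.2). ∎

**Proof of Theorem 3.** Put $\tau:=1/p-1/q$, $d\nu:=w\,d\mu$ and $d\nu':=w^{p/q}d\mu$. The case $k=\tau=0$ is trivial, and we exclude it.

Let $D$ be a disk centered on $K$. The part of $D$ where $w\le\varepsilon\nu(D)/\mu(D)$ has $\nu$-measure at most $\varepsilon\nu(D)$. By (2.2), its $\mu$-measure is at most $\mu(D)/2$ when $\varepsilon$ is small. Together with Hölder's inequality, this shows that
$$\nu'(D)^{1/p}\asymp\mu(D)^\tau\nu(D)^{1/q}.\tag{4.2}$$
In particular, $\nu'$ is doubling.

Let $F$ be as in Lemma 1, and for $0<\delta\le1$ let
$$M_\delta:=\sup_{z\in K}1/F(z,\rho_\delta(z)).$$
The right-hand side of (2.4) is $M_{1/n}$. Let $r$ be the scale of Lemma 1 with $s=1/M_\delta$, so that $r\le\rho_\delta$.

For the upper bound, take $\delta=1/n$ and $P\in\mathbf P_n$ with $\int|P|^pd\nu'=1$. Put $X(z):=\|P\|^p_{C(D_z)}\nu'(D_z)$. By (3.9) for $\nu'$ with $A=K$, and by (3.7) for $\nu$,
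$$X\preceq1,\qquad\int X(z)\frac{d\nu(z)}{\nu(D_z)}\preceq1.$$
Cauchy's estimate, (4.2) and Lemma 1 give
$$|P^{(k)}(z)|\preceq r(z)^{-k}\|P\|_{C(D_z)}\asymp M_{1/n}\,X(z)^{1/p}\,\nu(D_z)^{-1/q}.$$
This settles the case $q=\infty$. For $q<\infty$, raise both sides to the power $q$, use $X^{q/p}\preceq X$, and integrate.

For the lower bound, let $0<\delta\le1$ and choose $z$ with $F(z,\rho)\le2/M_\delta$, where $\rho:=\rho_\delta(z)$. By (3.1), $r(z)\succeq\rho$, so Lemma 4(i) applies. Fix an integer $m\ge(a+1)/p$ and put
$$P(\zeta):=\Big(\frac{\zeta-z}\rho\Big)^kQ(\zeta)^{k+m}.$$
Then $\deg P\le c_2/\delta$ for some $c_2\ge1$, and $\int|P|^pd\nu'\preceq\nu'(D(z,\rho))$ by (3.12) and (3.2). Also, $P^{(k)}(z)=k!\rho^{-k}$ and $|P|\preceq1$ on $D(z,\rho)$. By Cauchy's estimate, $|P^{(k)}|\succeq\rho^{-k}$ on a disk $D(z,\varepsilon\rho)$. In view of (4.2), the quotient in (2.4) for this $P$ is $\succeq M_\delta$.

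If $n\ge c_2$, take $\delta=c_2/n$; then $M_\delta\asymp M_{1/n}$ by (3.5) and (3.1). If $n<c_2$, then $M_{1/n}\asymp\mu(K)^{-\tau}$, and $P(\zeta)=(\zeta-z)^k$ suffices. ∎

**Proof of Theorem 4.** Here $\alpha=1/2$. Put $\ell:=2+\log n$ and $r:=\rho_{1/n}/\ell^2$. This is a scale, and we check that it is admissible.

Let $t:=|z-\zeta|/r(z)$. If $t\le\ell^2/2$, then $r(\zeta)\ge r(z)/2$, so $\Delta(z,\zeta)\le1+2t$. For all $t$ we have $\log\Delta(z,\zeta)\le c\ell$, because $\rho_{1/n}\succeq n^{-2}$ by (3.5). We may therefore take
$$\varphi(t):=\log(1+2t)+c\ell\,\mathbf 1_{\{t>\ell^2/2\}},\qquad\int_1^\infty\varphi(t)\,t^{-3/2}dt\preceq1.$$
Apply Lemma 3 with $\nu=\mu$, $A=K$ and $\delta=1/n$. Then (3.9) gives the lower bound in (2.5). Since $r(z)|P'(z)|\le\|P\|_{C(D_z)}$, (3.10) gives (2.6).

For the upper bound in (2.5), take $Q$ from Lemma 4(ii) and fix an integer $m\ge(a+1)/p$. Then $\deg Q^m\le c_3/\delta$ for some $c_3\ge1$, and
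$$\int|Q^m|^pd\mu\preceq\mu(D(z,\rho_\delta(z))).$$
If $n\ge c_3$, put $\delta=c_3/n$ and use (3.5). If $n<c_3$, use the constant polynomial. ∎

**Proof of Theorem 5.** On the unit circle, consider the Riesz product
$$d\mu_0:=\prod_{j\ge0}\Big(1+\frac12\cos3^j\theta\Big)\frac{d\theta}{2\pi},$$
a well-known singular doubling measure. Let $W_J$ be the product of the first $J$ factors. Then $|(\log W_J)'|\preceq3^J$, and $\mu_0/W_J$ is a probability measure with period $2\pi3^{-J}$. Hence $\mu_0(I)\asymp3^{-J}W_J(\theta)$ for each closed arc $I\ni e^{i\theta}$ whose length is between one and three periods. This verifies the doubling property and shows that $\mu_0(D(1,r))\asymp r^\sigma$ for $r\le1$, where $\sigma:=\log2/\log3$.

Let $d\mu_1:=(1-x)^{\sigma-1}dx$ on $[0,1]$ and $\mu:=\mu_0+\mu_1$. Both summands are doubling on their supports, and $\mu_0(D(1,r))\asymp\mu_1(D(1,r))$. A disk of radius $r$ that meets both supports lies in $D(1,cr)$. Therefore $\mu$ is doubling on $K$. Note that $\rho_{1/n}(x)=e^{1/n}-x$ for $x\in[0,1]$.

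Let $J:=\lfloor\log_3n\rfloor$ and
$$V(z):=\prod_{j=0}^{J-1}\Big(1-\frac14z^{3^j}\Big).$$
Then $\deg V\le n/2$, $V(0)=1$, and $|V|\le1$ on $[0,1]$. The trigonometric polynomial $|1-e^{i\theta}/4|^2(1+\frac12\cos\theta)$ has degree two and mean $15/16$. A finite relation $\sum e_j3^j=0$ with integers $|e_j|\le2$ forces all $e_j=0$. It follows that
$$\int|V|^2d\mu_0=(15/16)^J.$$

Let $l:=\lfloor\varepsilon J\rfloor$, where $36^\varepsilon\cdot15/16<1$. The construction at the end of the preceding proof, applied to $[0,1]$ and $\mu_1$, gives $S\in\mathbf P_l$ with
$$S(0)=1,\qquad\|S\|_{C([0,1])}\preceq1,\qquad\int|S|^2d\mu_1\preceq l^{-2}.$$
By the Bernstein–Walsh inequality, $|S|\preceq6^l$ on the unit circle. For large $n$, the polynomial $P:=VS\in\mathbf P_n$ satisfies $P(0)=1$ and
$$\int|P|^2d\mu\preceq l^{-2}+36^l(15/16)^J\preceq(\log n)^{-2}.\tag{4.3}$$
So the lower bound in (2.5) is attained at $0$.

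By (4.3), there is $0<x_0\preceq(\log n)^{-2}$ with $|P(x_0)|\le1/2$. Hence
$$\int\rho_{1/n}^2|P'|^2d\mu\succeq\int_0^{x_0}|P'|^2dx\ge\frac1{4x_0}\succeq(\log n)^4\int|P|^2d\mu,$$
so (2.6) is attained as well.

Finally, restrict $\mu$ to the Jordan arc $[0,1]\cup\{e^{i\theta}:0\le\theta\le2\pi-t\}$, where $0<t<1$. The argument above shows that the restriction is doubling, uniformly in $t$. As $t\to0$, the Green function of the complement of this arc tends to zero uniformly on $D(0,1/2)$. For small $t=t(n)$ we thus have $\rho_{1/n}\ge1/4$ on $[0,1/4]$, and the same $P$ gives both conclusions. ∎

**Proof of Theorem 6.** (i) Let $0<\delta\le1$, $\rho:=\rho_\delta(z)$ and $\zeta\in K$. Put $R:=\rho+|\zeta-z|\ge\rho_\delta(\zeta)$. By (3.3) and (2.7),
$$\delta\preceq\Big(\frac{\rho_\delta(\zeta)}R\Big)^\alpha G(z,2R)\preceq\Big(\frac{\rho_\delta(\zeta)}R\Big)^\alpha\Big(\frac R\rho\Big)^c\delta.$$
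Hence there are constants $b\ge1$ and $\varepsilon\le1/b$ such that
$$\rho_\delta(\zeta)\ge r(\zeta):=\varepsilon\rho\Big(1+\frac{|\zeta-z|}\rho\Big)^{-b},\qquad\zeta\in K.\tag{4.4}$$
The function $r$ is a scale with $r(z)=\varepsilon\rho$. It is tempered because $r(\zeta)/r(\eta)\le(1+|\zeta-\eta|/r(\zeta))^b$. The lower bound in (1.4) follows from (3.9) with $\delta=1/n$. The upper bound follows from Lemma 4(i), as in the proof of Theorem 4.

If (2.7) holds at all points, then (4.4) shows that $\rho_{1/n}$ itself is tempered. In this case (3.10) and Cauchy's estimate give (1.3).

(ii) Let $z\in K$, $\rho:=\rho_{1/n}(z)$ and $t:=p/(4\Lambda)$. For $S\in\mathbf P_N$ with $N\preceq n$, and for $\xi\in D(z,\rho/2)$, we have the classical estimates
$$\rho|S(\xi)|^t\preceq\int_{K_{1/n}}|S|^tds\preceq\int_K|S|^tds.\tag{4.5}$$
For the first, let $\chi$ map the unit disk conformally onto the interior of $K_{1/n}$ with $\chi(0)=\xi$. Then $|\chi'(0)|\ge\rho/2$, and $|S\circ\chi|^t|\chi'|$ is subharmonic. For the second, let $\Psi$ be as in Lemma 4. The function $|S(\Psi(w))w^{-N}|^t|\Psi'(w)|$ is subharmonic for $1<|w|\le\infty$, so its circular means increase as $|w|\downarrow1$. Since $K$ is rectifiable, $\Psi'\in H^1$, and $\Psi$ traverses $K$ once or twice.

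Take $Q$ from Lemma 4(ii) with $\delta=1/n$, and apply (4.5) to $S=PQ^l$, where $P\in\mathbf P_n$ and $l$ is fixed with $lt\ge2$. By (3.12), (3.13) and the Carleson condition,
$$\|P\|^t_{C(D(z,\varepsilon\rho))}\preceq\frac1\rho\int_K\frac{|P(\zeta)|^t\,|d\zeta|}{(1+|\zeta-z|/\rho)^2}\preceq\sup_{R\ge\rho}\frac1{|K\cap D(z,R)|}\int_{K\cap D(z,R)}|P|^tds.$$
Suppose that the $\mu$-average of $|P|^{p/2}$ over a disk $D$ equals $1$. By (2.2), the part of $K\cap D$ where $|P|^{p/2}>y$ has length $\preceq y^{-1/\Lambda}|K\cap D|$. So the arclength average of $|P|^t$ over $D$ is $\preceq1$. By homogeneity,
$$\|P\|^{p/2}_{C(D(z,\varepsilon\rho))}\preceq\sup_{R\ge\rho}\frac1{\mu(D(z,R))}\int_{D(z,R)}|P|^{p/2}d\mu.$$
The Cauchy–Schwarz inequality now gives the lower bound in (1.4), and the upper bound is contained in Theorem 4. Finally, Cauchy's estimate and the boundedness of the Hardy–Littlewood maximal operator on $L_2(\mu)$ give (1.3). ∎
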